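\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newcounter{parag}
\newcommand{\sect}[1]{\refstepcounter{parag}\begin{center}{\bf\theparag. #1}\end{center}}
\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{prf}{Proof}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\noindent UDC 512.54

\begin{center}
\textbf{Subgroups of infinite simple locally finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

{\small We show that every infinite simple locally finite group has a proper subgroup which is not residually finite. We also construct an infinite simple locally finite group with no nonabelian finite simple subgroups. This settles two questions from the Kourovka Notebook.}

\begin{center}\textbf{Introduction}\end{center}

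Let $G$ be an infinite simple locally finite group and $H$ a finite subgroup of $G$. By a theorem of Kegel (see \cite[4.4 and 4.5]{KW}), there are a finite subgroup $B\geqslant H$ and a maximal normal subgroup $M$ of $B$ such that $H\cap M=1$. We call $(B,M)$ a \emph{Kegel pair} for $H$. Thus $G$ is approximated by its finite simple sections $B/M$. This paper is concerned with the subgroups of $G$ that can be recovered from these sections.

If $G$ is linear, then it is a group of Lie type over a locally finite field \cite{Bel,Bor,HS,Th}. Hall \cite{Hall06} classified the groups $G$ that are \emph{finitary}, that is, act faithfully on a vector space so that $g-1$ has finite rank for every $g\in G$. Much less is known about the other groups, since Kegel's theorem gives no control over $M$; see Meierfrankenfeld \cite{Mei} for the general theory and for examples.

Some restrictions on the subgroups of $G$ are known to be impossible. It follows from the work of Kleidman and Wilson \cite{KlW} that $G$ is linear if all its proper subgroups are soluble-by-finite. Recently Nnuga Mongo \cite{Mon} proved that it suffices to assume this for the centralizers of nonidentity elements. Hartley and Kuzucuo\u{g}lu \cite{HK} showed that $G$ cannot act transitively on an infinite set so that all orbits of proper subgroups are finite. Such an action would make every proper subgroup residually finite. The following questions are recorded in the Kourovka Notebook \cite{Kour}; the second one is due to Hartley.

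\smallskip
\noindent\textbf{Question 1.} \emph{Is there a non-linear locally finite simple group each of whose proper subgroups is residually finite?}

\smallskip
\noindent\textbf{Question 2.} \emph{Does every infinite locally finite simple group contain a nonabelian finite simple subgroup?}

\smallskip
Both answers are negative.

\begin{theorem}\label{t:RF} Every infinite simple locally finite group $G$ has a proper subgroup which is not residually finite. If $G$ is not linear, then it has an infinite proper subgroup without nontrivial finite quotients.
\end{theorem}

This contains the theorem of \cite{HK}. Its main part is a consequence of the following separation property.

\begin{theorem}\label{t:Sep} Let $G$ be a simple locally finite group which is not finitary. Let $U$ be a finite perfect subgroup of $G$ and $g\in G\setminus U$. Then $G$ has a subgroup $L$ without nontrivial finite quotients such that $U\leqslant L$ and $g\notin L$.
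\end{theorem}

The plan of the proof resembles that of Buturlakin's bound for the centralizer dimension of the quotient of a finite group by its soluble radical \cite[Proposition 2.1]{But}. There a simple factor above the radical is subjected to an alternative. Either it acts faithfully on a suitable part of the radical, and this action itself yields strict inclusions of centralizers by a lemma of Khukhro \cite{Kh}, or it does not, and a chain found inside the simple factor can be lifted. We apply a similar alternative to a Kegel pair. As $M$ need not be soluble, faithful coprime action is replaced by the existence of a regular orbit on the simple factors of a nonabelian chief factor. If there is such an orbit, then the centralizers of $U$ and $\langle U,g\rangle$ in this chief factor differ, and this separates $g$ from $U$. If there is none, then we separate them in $B/M$ and lift the result.

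In the last section we show that simple subgroups of $B/M$, on the contrary, can be prevented from lifting. Question 2 is answered by the case $\mathcal S=\varnothing$ of the next theorem.

\begin{theorem}\label{t:Simple} Let $\mathcal S$ be a class of nonabelian finite simple groups, closed under isomorphisms and under taking nonabelian simple subgroups. There is a countably infinite simple locally finite group whose nonabelian finite simple subgroups are, up to isomorphism, exactly the members of $\mathcal S$.
\end{theorem}

Theorems \ref{t:RF} and \ref{t:Sep} depend on the classification of finite simple groups. Theorem \ref{t:Simple} does not.

\sect{Preliminary results}

Groups act on the right. An orbit is \emph{regular} if its point stabilizers are trivial. For a finite group $X$, let $X^\infty$ be the last term of the derived series; it contains all perfect subgroups of $X$. Let $\rho_n(X)$ be the intersection of the normal subgroups of index at most $n$ in $X$. If $X\leqslant Y$, then $\rho_n(X)\leqslant\rho_n(Y)$. Whenever $X$ acts on a group of order at most $n$, the subgroup $\rho_{n!}(X)$ acts trivially.

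\begin{lemma}\label{l:Perfect} Let $K$ be a finite subgroup of an infinite simple locally finite group $G$. For every $n$, there is a finite perfect subgroup $H$ of $G$ with $K\leqslant\rho_n(H)$.
\end{lemma}

\begin{prf} Suppose that $K\nleqslant\rho_n(X)$ for every finite subgroup $X\geqslant K$. Then each such $X$ has a homomorphism to $\operatorname{Sym}_n$ which is nontrivial on $K$. By compactness so does $G$, which is impossible. Hence $K\leqslant\rho_n(X)$ for some $X$. A simple locally soluble group is cyclic, so the directed union of the subgroups $Y^\infty$, over all finite $Y\leqslant G$, is nontrivial. It is normal and therefore equals $G$. Take $H=Y^\infty$ containing $X$.
\end{prf}

\begin{lemma}\label{l:Detect} Let $U$ be a perfect subgroup of a finite group $L$. If $U$ centralizes every nonabelian chief factor of $L$ of order at most $n$, then $U\leqslant\rho_n(L)$.
\end{lemma}

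\begin{prf} In a finite group, the intersection of the centralizers of the nonabelian chief factors is soluble. So the image of $U$ in a quotient of $L$ of order at most $n$ is both soluble and perfect.
\end{prf}

The \emph{degree} of an element $s$ of an alternating group is the number of points it moves. If $s$ lies in a finite simple classical group and is represented by $\hat s$ on the natural module, then its degree is the least rank of $\hat s-\lambda$, where $\lambda$ runs over the algebraic closure of the field. The next lemma is due to Hall \cite{Hall95}; we recall the argument.

\begin{lemma}\label{l:Degree} Let $G$ be a simple locally finite group which is not finitary, and $H\neq1$ a finite subgroup. For every $d$, there is a Kegel pair $(B,M)$ for $H$ such that $B/M$ is alternating or classical and all nonidentity elements of $H$ have degree at least $d$ in $B/M$.
\end{lemma}

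\begin{prf} Suppose not. For each finite subgroup $X\geqslant H$ choose a Kegel pair $(B_X,M_X)$. The simple groups that are neither alternating nor classical have faithful projective representations of bounded dimension. Hence there are embeddings $B_X/M_X\to PGL(V_X)$ under which some $1\neq h_X\in H$ has a representative $\hat h_X$ with the rank of $\hat h_X-1$ bounded independently of $X$.

Take an ultrafilter on the set of these $X$ containing all the sets $\{X: X\geqslant X_0\}$. The ultraproduct gives an embedding $G\to PGL(V)$ under which some $1\neq h\in H$ has a finitary representative. If $\dim V$ is finite, then $G$ is linear. Otherwise finitary representatives are unique, and the elements possessing one form a nontrivial normal subgroup of $G$. In both cases $G$ is finitary, a contradiction.
\end{prf}

\begin{lemma}\label{l:LST}\emph{\cite[Theorem 1.2.1]{LST}} For every $\varepsilon>0$ there is $d$ with the following property. If $s$ is an element of degree at least $d$ in a finite simple classical group, then $|\chi(s)|\leqslant\varepsilon\chi(1)$ for every nonprincipal irreducible character $\chi$.
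\end{lemma}

\begin{lemma}\label{l:Warning}\emph{\cite{War}} Suppose that polynomials in $N$ variables over a field of order $q$ have a common zero and that the sum of their degrees is at most $D$. Then they have at least $q^{N-D}$ common zeros.
\end{lemma}

\begin{lemma}\label{l:Index} Let $T$ be a nonabelian finite simple group and $Y$ a subgroup of the direct power $T^j$ containing none of its simple factors. Then $|T^j:Y|\geqslant5^j$.
\end{lemma}

\begin{prf} Let $Y$ project onto exactly $i$ of the factors. Denote by $Y_1$ its projection to the product of these, and by $Y_2$ its projection to the product of the others. Then $Y_1$ is a direct product of full diagonal subgroups, while $Y_2$ has no composition factor isomorphic to $T$. By Goursat's lemma, $Y=Y_1\times Y_2$. Hence each diagonal involves at least two factors, and $|T^i:Y_1|\geqslant60^{i/2}\geqslant5^i$. Proper subgroups of $T$ have index at least $5$, so $|T^{j-i}:Y_2|\geqslant5^{j-i}$.
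\end{prf}

\begin{lemma}\label{l:Regular} Let a finite group $AH$ act on a finite set $\Omega$, where $A$ is normal, acts faithfully, and is a direct product of nonabelian simple groups. If $H$ has a regular orbit on the simple factors of $A$, then $H$ has a regular orbit on $\Omega$.
\end{lemma}

\begin{prf} Let $T$ be a simple factor with $N_H(T)=1$. Choose an $A$-orbit $O$ on which $T$ acts nontrivially, and let $K$ be the stabilizer of $O$ in $H$. It suffices to find a point of $O$ with trivial stabilizer in $K$. Put $m=|K|$ and $A_J=\prod_{k\in J}T^k$ for $J\subseteq K$. Each $T^k$ with $k\in K$ is normal in $A$ and nontrivial on $O$, so it fixes no point of $O$. By Lemma \ref{l:Index}, the group $A_J$ has at most $5^{-|J|}|O|$ orbits on $O$.

Decompose the permutation module $\mathbb CO$ into homogeneous $A_K$-components $V_\theta$. Let $s(\theta)$ be the number of simple factors of $A_K$ outside the kernel of the irreducible character $\theta$. Then $\theta(1)\geqslant3^{s(\theta)}$.

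Let $k\in K$ have order $e>1$. It permutes the components, and $A_K\langle k\rangle$ is a regular wreath product with top group $\langle k\rangle$. A $k$-invariant $\theta$ has the form $\psi\times\dots\times\psi$ with $e$ factors. Permuting the tensor factors gives an extension of $\theta$ with value $\psi(1)$ at $k$. Every irreducible character of $A_K\langle k\rangle$ over $\theta$ is the product of this extension and a linear character. Therefore the trace of $k$ on $V_\theta$ has absolute value at most $\theta(1)^{-1/2}\dim V_\theta$. With $x=3^{-1/2}$, the number of fixed points of $k$ on $O$ is thus at most
$$\sum_\theta x^{s(\theta)}\dim V_\theta=\sum_{J\subseteq K}x^{m-|J|}(1-x)^{|J|}\dim C_{\mathbb CO}(A_J)\leqslant\Bigl(x+\frac{1-x}5\Bigr)^m|O|.$$
The last expression is less than $(2/3)^m|O|$. Since $(m-1)(2/3)^m<1$ for all $m$, the fixed points of nonidentity elements of $K$ do not cover $O$.
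\end{prf}

\sect{Proof of Theorem \ref{t:Sep}}

We first separate $g$ from $U$ inside a finite simple group.

\begin{prop}\label{p:Top} Let $H$ be a finite group, $U$ a perfect subgroup, $g\in H\setminus U$, and $n$ a positive integer. There is $d$ with the following property. If $H$ is embedded in a simple alternating or classical group $S$ so that all its nonidentity elements have degree at least $d$, then $S$ has a perfect subgroup $Q\neq1$ such that

$(1)$ $U\leqslant Q$ and $g\notin Q$;

$(2)$ $Q$ has no nontrivial quotient of order at most $n$;

$(3)$ if $Q\leqslant Y<S$, then $H$ has a regular orbit on the cosets of $Y$ in $S$.
\end{prop}

\begin{prf} Put $m=|H|$ and $k=\max\{5,m,n+1\}$. Throughout, $d$ is sufficiently large in terms of $m$ and $n$. If $X$ is a finite perfect group, then $X\wr\Alt_k$ is the normal closure of $\Alt_k$. So it is perfect and has no nontrivial quotient of order at most $n$.

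\smallskip
\emph{Alternating groups.} Let $S=\Alt(\Omega)$. Each $1\neq h\in H$ acts nontrivially on at least $d/m$ orbits of $H$, and there are at most $2^m$ types of transitive $H$-sets. Hence $h$ acts nontrivially on some type which occurs at least $2k$ times. Let $\Gamma$ be the disjoint union of one copy of each type occurring at least $2k$ times. Then $H$ is faithful on $\Gamma$, and
$$\Omega=\Gamma_1\sqcup\dots\sqcup\Gamma_k\sqcup\Omega',\qquad \Gamma_i\simeq\Gamma,\quad|\Omega'|\geqslant k.$$
Put $Q=(U\wr\Alt_k)\times\Alt(\Omega')$, where the wreath product acts imprimitively on the union of the $\Gamma_i$. This group is perfect, so it lies in $S$, and it satisfies (2). The perfect group $U$ induces even permutations on $\Omega'$, whence $U\leqslant Q$. The element $g$ stabilizes $\Gamma_1$ and does not act there as an element of $U$, whence $g\notin Q$.

For (3) we need $s\in S$ with $H^s\cap Y=1$. As $Y$ contains a $3$-cycle, it is intransitive or imprimitive by Jordan's theorem. Since the degrees are large, we can choose points $\alpha_h,\beta_h$ for $1\neq h\in H$ so that the $4(m-1)$ points $\alpha_h$, $\beta_h$, $\alpha_hh$, $\beta_hh$ are distinct. Their images under $s$ can be any distinct points.

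Let $Y$ have a proper nonempty invariant subset $\Sigma$. All orbits of $Q$ have length at least $k\geqslant m$, so we can send every $\alpha_h$ into $\Sigma$ and every $\alpha_hh$ outside $\Sigma$. Now let $Y$ be transitive with a nontrivial block system. There are at least $|\Omega|/3$ disjoint pairs of points lying in a common block, and at least $|\Omega|/3$ disjoint pairs of points lying in different blocks. So we can send each pair $\alpha_h,\beta_h$ to a pair of the first kind and each pair $\alpha_hh,\beta_hh$ to a pair of the second kind. In both cases $h^s\notin Y$ for $h\neq1$.

\smallskip
\emph{Classical groups.} Here (3) holds for every $Y<S$. Indeed, by Lemma \ref{l:LST} with $\varepsilon=1/(2m)$, the proportion of cosets fixed by $1\neq h\in H$ is at most $|S:Y|^{-1}+\varepsilon$. This is at most $1/m$, because $S$ is a large simple group.

Write $S=\widehat S/Z(\widehat S)$, where $\widehat S$ is $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$ and $V$ is a space over a field $F$ of order $q$. In the first case we equip $V$ with the zero form; in the others the bilinear or hermitian form is nondegenerate. Choose a representative $\hat h\in\widehat S$ of each $h\in H$. These elements span a subalgebra $\mathcal A$ of $\operatorname{End}_F(V)$ of dimension at most $m$.

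Put $r_0=0$ and $r_{j+1}=mr_j+2km+4m^2+m$. The elements of $\mathcal A$ of rank at most $r_j$ span an ideal $I_j$. For some $j\leqslant m$ we have $I_j=I_{j+1}$; call this ideal $I$. Its elements have rank at most $mr_j$, while the elements of $\mathcal A\setminus I$ have rank greater than $r_{j+1}$. The submodule $V_0=\{v\in V: vI=0\}$ has codimension at most $mr_j$. Taking $d>mr_m$, we also have
\begin{equation}\label{e:nonscalar}
\hat h-\lambda\notin I\quad\text{for all }1\neq h\in H\text{ and }\lambda\in F.
\end{equation}

We claim that $V_0$ contains a totally singular direct sum of $k$ copies of the module $\mathcal A/I$. Suppose that such a sum $W$ of fewer than $k$ copies has been found, and put $V_1=V_0\cap W^\perp$. For $v\in V_1$, total singularity of $v\mathcal A$ is expressed by at most $2m^2$ homogeneous quadratic equations over $F$, or over its subfield of index $2$ in the unitary case. By Lemma \ref{l:Warning}, it holds for a proportion at least $q^{-4m^2}$ of the vectors of $V_1$. For $a\in\mathcal A\setminus I$, the map $V_1\to V/W$ induced by $a$ has rank greater than
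$$r_{j+1}-mr_j-2km=4m^2+m.$$
So the proportion of $v\in V_1$ with $va\in W$ for some $a\in\mathcal A\setminus I$ is less than $q^m q^{-4m^2-m}=q^{-4m^2}$. Hence for some $v\in V_1$ the module $v\mathcal A$ is totally singular, is isomorphic to $\mathcal A/I$, and meets $W$ trivially. It lies in the submodule $W^\perp$, so it can be added to $W$. The claim follows.

Let $W=W_1\oplus\dots\oplus W_k$ be the sum obtained. The derived subgroup $\widehat U$ of the preimage of $U$ in $\widehat S$ is perfect and maps onto $U$. Let $X$ be its image in $GL(W_1)$. Then $X\wr\Alt_k$ lies in $SL(W)$ and contains the image of $\widehat U$. Let $P$ consist of the elements of $\widehat S$ that stabilize $W$ and induce on it an element of $X\wr\Alt_k$.

Since $\dim W\leqslant km$ and $\dim V\geqslant d$, the stabilizer of $W$ induces at least $SL(W)$ on $W$. Moreover, the pointwise stabilizer $C$ of $W$ is an extension of a unipotent group $N\trianglelefteq P$ by a quasisimple classical group whose simple quotient has order greater than $n$. Thus $P/C\simeq X\wr\Alt_k$, and $P/N$ is perfect with no nontrivial quotient of order at most $n$. It follows that $P=P^\infty N$, and every quotient of $P^\infty$ of order at most $n$ is nilpotent, hence trivial.

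Let $Q$ be the image of $P^\infty$ in $S$. It is nontrivial, satisfies (2) and contains $U$. If $g\in Q$, then $\hat g$ acts on $W_1$ as a scalar multiple of $\hat u$ for some $u\in U$. This contradicts (\ref{e:nonscalar}) for $h=gu^{-1}$.
\end{prf}

The next proposition carries the separation through an arbitrary kernel.

\begin{prop}\label{p:Lift} Let $B$ be a finite group with a nonabelian simple quotient $S=B/M$. Let $H$ be a perfect subgroup of $B$ with $H\cap M=1$, let $U\leqslant\rho_{n!}(H)$ be perfect, and let $g\in H\setminus U$. Identify $H$ with its image in $S$, and assume that $S$ has a perfect subgroup $Q\neq1$ satisfying $(1)$--$(3)$ with $n!$ in place of $n$. Then $B$ has a perfect subgroup $L$ such that $U\leqslant\rho_n(L)$ and $g\notin L$.
\end{prop}

\begin{prf} Fix a chief series of $B$ through $M$. We shall choose a term $N$ of this series and a subgroup $P\geqslant UN$ such that $P/N$ is perfect and $g\notin P$. Put $L=P^\infty$. Then $U\leqslant L$, $g\notin L$ and $P=LN$. By Lemma \ref{l:Detect}, it will remain to show that $U$ centralizes the nonabelian chief factors of $L$ of order at most $n$.

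Since $L\geqslant N^\infty$, it covers all nonabelian factors of our series below $N$. By the Jordan--H\"older theorem, it therefore suffices to consider the chief factors of $P/N$ and the groups $W_0$ of the following kind:

\smallskip
$(*)$ $W$ is a nonabelian factor of the series below $N$, $\Delta$ is the set of its simple factors, $\Delta_0$ is an $L$-orbit on $\Delta$, and the product $W_0$ of the members of $\Delta_0$ has order at most $n$.

\smallskip
\noindent Note that $B$ is transitive on $\Delta$. As $L\trianglelefteq P$, all $P$-conjugates of $W_0$ are $L$-invariant.

\smallskip
\emph{Case 1: $H$ has a regular orbit on the simple factors of some nonabelian factor of the series.} Let $A/N$ be the lowest such factor. Then $A\leqslant M$. Take a simple factor $T$ in the regular orbit and $1\neq t\in T$, and choose $a\in A$ with
$$aN=\prod_{u\in U}t^u.$$
The centralizer of $aN$ in $H$ is exactly $U$. Put $P=H^aN$; it contains $U$. Suppose that $gN=h^aN$ with $h\in H$. Then $g=h$ because $H\cap A=1$, and so $g$ centralizes $aN$, which is false. Thus $g\notin P$.

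The isomorphism $h\mapsto h^aN$ from $H$ to $P/N$ takes $U$ to $UN/N$. Hence $U$ centralizes the chief factors of $P/N$ of order at most $n$.

Let $W_0$ be as in $(*)$. The minimal normal subgroup $A/N$ of $B/N$ acts either faithfully or trivially on the set of $N$-orbits in $\Delta$. If it acts faithfully, then Lemma \ref{l:Regular} gives a regular $H$-orbit on this set, and hence on $\Delta$. This contradicts the choice of $A/N$. So $A$ stabilizes every $N$-orbit in $\Delta$. Consequently the product $W_1$ of all $P$-conjugates of $W_0$ is $A$-invariant.

The perfect group $H^a$ lies in $L$, so it acts on each $P$-conjugate of $W_0$. Therefore $U^a\leqslant\rho_{n!}(H^a)$ centralizes $W_1$. Since $a$ normalizes $W_1$, the group $U$ centralizes $W_1$ too.

\smallskip
\emph{Case 2: there is no such factor.} Let $N=M$ and let $P$ be the preimage of $Q$. By (1), we have $U\leqslant P$ and $g\notin P$. By (2), the group $Q$ centralizes its chief factors of order at most $n$.

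Let $W_0$ be as in $(*)$. The group $S$ is transitive on the set of $M$-orbits in $\Delta$. On this set $Q=LM/M$ has an orbit of length at most $|\Delta_0|\leqslant n$, which is a fixed point by (2). If there were more than one $M$-orbit, then (3) would give a regular $H$-orbit on this set, and hence on $\Delta$. So $M$ is transitive on $\Delta$, and $W$ is the product of the $P$-conjugates of $W_0$.

Put $C=C_B(W)$. Then $LC/C$ embeds in a direct product of groups of order at most $n!$. By (2), it cannot have $Q$ as a quotient. Hence $C\nleqslant M$, and $B=MC=PC$. It follows that
$$LC/C=(B/C)^\infty\geqslant HC/C.$$
Thus $HC/C$ also embeds in a direct product of groups of order at most $n!$. So $U\leqslant\rho_{n!}(H)\leqslant C$, as required.
\end{prf}

\noindent\textbf{Proof of Theorem \ref{t:Sep}.} Put $U_1=U$. Suppose that a finite perfect subgroup $U_n$ with $g\notin U_n$ has been constructed. Lemma \ref{l:Perfect} gives a finite perfect subgroup $H$ with $\langle U_n,g\rangle\leqslant\rho_{n!}(H)$. By Lemma \ref{l:Degree} and Proposition \ref{p:Top}, some Kegel pair for $H$ satisfies the hypotheses of Proposition \ref{p:Lift}. We obtain a finite perfect subgroup $U_{n+1}$ with $U_n\leqslant\rho_n(U_{n+1})$ and $g\notin U_{n+1}$.

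The union $L$ of the $U_n$ contains $U$ but not $g$. A normal subgroup of finite index $i$ in $L$ contains $U_n$ for all $n\geqslant i$, and so equals $L$.

\sect{Proof of Theorem \ref{t:RF}}

Suppose that $G$ is not finitary. By Lemma \ref{l:Perfect}, it has a finite perfect subgroup $U\neq1$. Apply Theorem \ref{t:Sep} with any $g\notin U$. The resulting subgroup is proper, nontrivial and has no nontrivial finite quotient. In particular, it is infinite and not residually finite.

Suppose that $G$ is finitary but not linear. By \cite{Hall06}, it is one of the following:

\smallskip
(a) the alternating group of an infinite set;

(b) the finitary symplectic, special unitary or orthogonal group $FSp(V)$, $FSU(V)$ or $F\Omega(V)$ of an infinite-dimensional nondegenerate space over a locally finite field;

(c) a special transvection group $T(W,V)$, where $V$ is an infinite-dimensional space over a locally finite field and $W\leqslant V^*$ has zero annihilator in $V$.

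\smallskip
\noindent Each of these groups has a proper subgroup of the same kind, which is infinite and simple. In (a), delete a point. In (b), pass to the orthogonal complement of a hyperbolic plane. In (c), choose $v\in V$ and $w\in W$ with $w(v)=1$, and pass to $\ker w$ and the annihilator of $v$ in $W$.

Finally, let $G$ be linear. By \cite{Bel,Bor,HS,Th}, it is a group of Lie type over an infinite locally finite field. So it contains $SL_2(F)$, $PSL_2(F)$ or $Sz(F)$ for some infinite field $F$. In this subgroup, let $X\simeq(F,+)$ be the center of a root subgroup and $C$ a Cartan subgroup normalizing it. Then $C$ induces on $X$ an infinite group of multiplications by elements of $F$. A normal subgroup of finite index in $XC$ contains some $c\in C$ acting as a multiplication by $\lambda\neq1$. Hence it contains $[X,c]=X$. Thus $XC$ is not residually finite, and it is a proper subgroup because it is soluble.

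\sect{Proof of Theorem \ref{t:Simple}}

Proposition \ref{p:Cover} below is modelled on the theorem that finite subgroups of a free profinite product are conjugate into the factors \cite{HR}, and on its treatment by means of profinite trees \cite{ZM}. We give a direct proof. It uses a relative form of the relation module extensions of Gasch\"utz \cite{Ga}.

\begin{lemma}\label{l:Step} Let $H$ be a subgroup of a finite group $S$. There are a finite group $E\geqslant H$ and an epimorphism $\pi:E\to S$ which has abelian kernel, is the identity on $H$, and has the following properties. Let $X$ and $\widehat X$ be the sets of right cosets of $H$ in $S$ and $E$. If $t\in E$ has prime order and $\pi(t)\neq1$, then

$(a)$ $\pi(t)$ fixes a point of $X$;

$(b)$ all fixed points of $t$ in $\widehat X$ have the same image in $X$.
\end{lemma}

\begin{prf} Put $\Lambda=\mathbb Z/|S|\mathbb Z$, and let $x_0\in X$ be the coset $H$. Choose an epimorphism $\partial$ from a finite free $\Lambda S$-module $C$ onto the submodule of $\Lambda X$ consisting of the elements with coefficient sum zero. Put
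$$E=\{(s,c)\in S\times C:\ \partial c=x_0s-x_0\},\qquad (s,c)(s',c')=(ss',cs'+c').$$
This is a subgroup of $S\ltimes C$ which projects onto $S$ with abelian kernel. Embed $H$ by $h\mapsto(h,0)$. Then $\widehat X$ is identified with the set of pairs $(x,f)\in X\times C$ such that $\partial f=x-x_0$, and the action is $(x,f)(s,c)=(xs,fs+c)$.

Let $t=(s,c)$ have prime order $p$, with $s\neq1$. Put $\sigma=1+s+\dots+s^{p-1}$. Since $C$ is free over $\Lambda\langle s\rangle$, the kernel of $\sigma$ on $C$ is $C(1-s)$, and the kernel of $1-s$ is $C\sigma$. From $t^p=1$ we get $c\sigma=0$, so $c=b-bs$ for some $b\in C$. The element $z=x_0+\partial b$ is then fixed by $s$ and has coefficient sum $1$. As $p\Lambda\neq\Lambda$, not all $\langle s\rangle$-orbits on $X$ have length $p$. This proves $(a)$.

Let $t$ fix $(x,f)$. Then $s$ fixes $x$ and $f-b$. Hence $x-z=\partial(f-b)$ lies in $(\Lambda X)\sigma$, and its coefficients at the fixed points of $s$ belong to $p\Lambda$. So $x$ is the only fixed point of $s$ at which the coefficient of $z$ is outside $p\Lambda$. This proves $(b)$.
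\end{prf}

\begin{prop}\label{p:Cover} Let $H$ be a subgroup of a finite group $S$. There are a finite group $E\geqslant H$ and an epimorphism $E\to S$ with soluble kernel which is the identity on $H$, such that every nonabelian simple subgroup of $E$ embeds in $H$.
\end{prop}

\begin{prf} Put $r=|S|+2$. Repeated use of Lemma \ref{l:Step}, always with the subgroup $H$, gives epimorphisms
$$E=E_r\to E_{r-1}\to\dots\to E_0=S.$$
Let $X_i$ be the set of right cosets of $H$ in $E_i$. A nonabelian simple subgroup $T$ of $E$ maps injectively into every $E_i$; in particular, $|T|\leqslant|S|$.

Let $\Pi$ be the set of elements of prime order in $T$. For $t\in\Pi$ and $i\leqslant r-2$, the element $t$ has fixed points in $X_{i+1}$ by $(a)$. By $(b)$, they have a common image $v_i(t)\in X_i$. This point is fixed by $t$, and $v_i(t^s)=v_i(t)s$ for $s\in T$. Moreover, $v_{i+1}(t)$ maps to $v_i(t)$ if $i<r-2$. Thus the fibres of $v_0,\dots,v_{r-2}$ form $|S|+1$ partitions of $\Pi$, each refining the previous one. So for some $i$ the maps $v_i$ and $v_{i+1}$ have the same fibres.

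Fix $t\in\Pi$, and let $D$ be the stabilizer of $v_i(t)$ in $T$. It contains $t$. It consists of those $s$ for which $t$ and $t^s$ lie in the same fibre, so it is also the stabilizer of $v_{i+1}(t)$. Hence every $u\in\Pi\cap D$ fixes $v_{i+1}(t)$, which gives $v_i(u)=v_i(t)$.

Suppose that $D\cap D^s\neq1$ for some $s\in T$, and take $u\in\Pi\cap D$ with $u^s\in D$. Then
$$v_i(t)s=v_i(u)s=v_i(u^s)=v_i(t),$$
so $s\in D$. If $D\neq T$, then $T$ is a Frobenius group with complement $D$, and Frobenius' theorem contradicts the simplicity of $T$. Therefore $T$ fixes a point of $X_i$, and so it embeds in $H$.
\end{prf}

\noindent\textbf{Proof of Theorem \ref{t:Simple}.} Let $T_1,T_2,\dots$ list the members of $\mathcal S$ up to isomorphism; if the list is finite or empty, continue it by trivial groups. We construct finite perfect groups $1=G_0<G_1<\dots$ all of whose nonabelian simple subgroups lie in $\mathcal S$.

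Given $G_{n-1}$, embed the perfect group $H=G_{n-1}\times T_n$ as a proper subgroup in a nonabelian simple alternating group $S$. Take $E$ from Proposition \ref{p:Cover} and put $G_n=E^\infty$. Then $G_n$ contains $H$ and maps onto $S$ with soluble kernel. A nonabelian simple subgroup of $G_n$ embeds in $H$, hence in $G_{n-1}$ or in $T_n$, and so it belongs to $\mathcal S$.

The union $G$ of the $G_n$ is countably infinite and locally finite, and its nonabelian finite simple subgroups are exactly the members of $\mathcal S$. Let $1\neq x\in G_{n-1}$. The image of $x$ in $S$ is nontrivial, so the normal closure $N$ of $x$ in $G_n$ maps onto $S$. Then $G_n/N$ is soluble and perfect, whence $N=G_n$. This holds for all large $n$, and therefore $G$ is simple.

\begin{thebibliography}{99}

\bibitem{Bel} V.\,V. Belyaev, Locally finite Chevalley groups, in: \emph{Studies in Group Theory}, Sverdlovsk, 1984, 39--50.

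\bibitem{Bor} A.\,V. Borovik, Embeddings of finite Chevalley groups and periodic linear groups, \emph{Siberian Math. J.} 24 (1983), 843--851.

\bibitem{But} A.\,A. Buturlakin, Locally finite groups of finite $c$-dimension, arXiv:1805.00910.

\bibitem{Ga} W. Gasch\"utz, \"Uber modulare Darstellungen endlicher Gruppen, die von freien Gruppen induziert werden, \emph{Math. Z.} 60 (1954), 274--286.

\bibitem{Hall95} J.\,I. Hall, Locally finite simple groups of finitary linear transformations, in: \emph{Finite and Locally Finite Groups}, Kluwer, 1995, 147--188.

\bibitem{Hall06} J.\,I. Hall, Periodic simple groups of finitary linear transformations, \emph{Ann. of Math.} 163 (2006), 445--498.

\bibitem{HK} B. Hartley, M. Kuzucuo\u{g}lu, Non-simplicity of locally finite barely transitive groups, \emph{Proc. Edinburgh Math. Soc.} 40 (1997), 483--490.

\bibitem{HS} B. Hartley, G. Shute, Monomorphisms and direct limits of finite groups of Lie type, \emph{Quart. J. Math. Oxford} 35 (1984), 49--71.

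\bibitem{HR} W. Herfort, L. Ribes, Torsion elements and centralizers in free products of profinite groups, \emph{J. Reine Angew. Math.} 358 (1985), 155--161.

\bibitem{KW} O.\,H. Kegel, B.\,A.\,F. Wehrfritz, \emph{Locally Finite Groups}, North-Holland, 1973.

\bibitem{Kh} E.\,I. Khukhro, On solubility of groups with bounded centralizer chains, \emph{Glasgow Math. J.} 51 (2009), 49--54.

\bibitem{Kour} E.\,I. Khukhro, V.\,D. Mazurov (eds.), \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{KlW} P.\,B. Kleidman, R.\,A. Wilson, A characterization of some locally finite simple groups of Lie type, \emph{Arch. Math.} 48 (1987), 10--14.

\bibitem{LST} M. Larsen, A. Shalev, P.\,H. Tiep, The Waring problem for finite simple groups, \emph{Ann. of Math.} 174 (2011), 1885--1950.

\bibitem{Mei} U. Meierfrankenfeld, Non-finitary locally finite simple groups, in: \emph{Finite and Locally Finite Groups}, Kluwer, 1995, 189--212.

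\bibitem{Mon} I.\,S. Nnuga Mongo, Centralizers in locally finite simple groups and coverings by finite simple subgroups, arXiv:2612.16894.

\bibitem{Th} S. Thomas, The classification of the simple periodic linear groups, \emph{Arch. Math.} 41 (1983), 103--116.

\bibitem{War} E. Warning, Bemerkung zur vorstehenden Arbeit von Herrn Chevalley, \emph{Abh. Math. Sem. Univ. Hamburg} 11 (1935), 76--83.

\bibitem{ZM} P.\,A. Zalesskii, O.\,V. Mel'nikov, Subgroups of profinite groups acting on trees, \emph{Math. USSR Sbornik} 63 (1989), 405--424.

\end{thebibliography}

\end{document}
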